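\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{Combination of Relatively Quasiconvex Subgroups via Overlapping Geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Mart\'inez-Pedroza's two theorems on amalgamating relatively quasiconvex subgroups along a parabolic subgroup. Each element of the amalgam is represented by an actual geodesic of the relative Cayley graph. The only property of the ambient group that we use is bounded coset penetration, applied to paths at most two edges longer than a geodesic.
\end{abstract}

\section{Introduction}

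Two quasiconvex subgroups of a negatively curved group are expected to generate their amalgamated product, provided that they diverge from each other away from their intersection. For relatively hyperbolic groups and parabolic intersections, E.~Mart\'inez-Pedroza made this precise in two combination theorems \cite[Theorems 1.1 and 1.2]{MP09}. The first of them has become a standard tool in the study of separability; see \cite{MMP10, MM22}. This paper gives a simpler proof of both, with the original definitions, hypotheses and conclusions.

\subsection{Main Results}

Throughout, $G$ is hyperbolic relative to a finite collection of subgroups $\mathcal H$, and $|\cdot|_X$ is word length with respect to a finite generating set $X$ of $G$. The \emph{parabolic} subgroups of $G$ are the subgroups of conjugates of members of $\mathcal H$.

\begin{theorem}[Mart\'inez-Pedroza]\label{thm:one}
Let $Q\le G$ be relatively quasiconvex and let $P\le G$ be maximal parabolic. There is $C=C(Q,P)\ge 0$ such that the following hold whenever $Q\cap P\le R\le P$ and $|g|_X\ge C$ for all $g\in R\setminus Q$.
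\begin{enumerate}
\item The natural map $Q\ast_{Q\cap R}R\to G$ is injective.
\item Its image $J=\langle Q\cup R\rangle$ is relatively quasiconvex, with a constant that does not depend on $R$.
\item Each parabolic subgroup contained in $J$ is conjugate in $J$ into $Q$ or into $R$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Mart\'inez-Pedroza]\label{thm:two}
Let $Q_1,Q_2\le G$ be relatively quasiconvex, let $P\le G$ be maximal parabolic, and suppose that $Q_1\cap P=Q_2\cap P=R$. There is $C=C(Q_1,Q_2,P)\ge 0$ such that the following hold whenever $h\in P$ satisfies $hRh^{-1}=R$ and $|g|_X\ge C$ for all $g\in RhR$.
\begin{enumerate}
\item The natural map $Q_1\ast_R hQ_2h^{-1}\to G$ is injective.
\item Its image $J=\langle Q_1\cup hQ_2h^{-1}\rangle$ is relatively quasiconvex.
\item Each parabolic subgroup contained in $J$ is conjugate in $J$ into $Q_1$ or into $hQ_2h^{-1}$.
\end{enumerate}
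\end{theorem}

\subsection{History and Motivation}

The usual strategy goes back to M.~Gromov \cite{Gr87} and was used by R.~Gitik for hyperbolic groups \cite{Gi99}. One turns a normal form into a broken geodesic and proves that this path is a uniform quasi-geodesic. The second step is where the work lies. In \cite{MP09} it is Proposition 3.1, whose proof uses D.~Osin's inequality for polygons \cite{Os07}, a trichotomy for triangles, an induction in five claims, and further arguments for the quasi-geodesic constants and the absence of backtracking.

Later work widened the scope of the theorems. The shortest earlier argument that we know is that of Mart\'inez-Pedroza and A.~Sisto \cite{MPS12}, for subgroups with compatible parabolics. It takes place in a hyperbolic space with horoballs. It bounds Gromov products by a case analysis, and then applies the local-to-global theorem for quasi-geodesics and the Morse lemma. W.~Yang \cite{Ya12} generalized Theorem~\ref{thm:one} by developing a theory of admissible paths along contracting subsets. Other combination theorems are due to A.~Traaseth and T.~Weisman \cite{TW}, who use convergence actions, and to R.~Weidmann and T.~Weller \cite{WW24}, who use carrier graphs of groups. These papers also cover situations that are not considered here.

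Our proof does not need the second step. From a normal form we keep only the sequence of peripheral cosets that it visits, and we join consecutive cosets by shortest paths. The resulting path is a geodesic, because \emph{two geodesics that overlap in a long peripheral edge form a geodesic} (Lemma~\ref{lem:overlap}). This statement has no error term, so it can be iterated with no constants to control. It is proved by a short induction from the definition of relative hyperbolicity. We use no polygon inequality, thin triangles, Morse lemma or local-to-global theorem, and no equivalence between different definitions. The only outside fact needed is that a group with a bounded orbit in a tree has a fixed point.

Several ingredients have precedents. Lemma~\ref{lem:overlap} is a Cayley graph form of the principle, familiar from work of F.~Dahmani, that a large angle at a vertex of a hyperbolic graph forces geodesics through that vertex; see \cite[Proposition 1.2]{CD20}. Large angles are used to produce free products in \cite{DGO17, BD20}. The closest argument that we know is in \cite[Section 1.3]{WW24}, where a word $wpw^{-1}$, with $p$ a long peripheral letter and $w$ shortest in its coset, is shown to be geodesic using bounded coset penetration and the local-to-global theorem. Our induction makes the latter unnecessary. The extension of a path in Lemma~\ref{lem:extend} also occurs in \cite[Section 2]{MP09}, and the counting step in Lemma~\ref{lem:bridge} is a case of \cite[Lemma 4.2]{MP09}. All of these lemmas are proved in full below.

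\subsection{Outline of the Paper}

Section~\ref{sec:rh} recalls the definition of relative hyperbolicity and isolates the part that we use. Section~\ref{sec:geo} gives the criterion for a path to be a geodesic. Section~\ref{sec:qc} locates shortest paths between cosets near a quasiconvex subgroup. Section~\ref{sec:proofs} deduces both theorems from one proposition.

\section{Relatively Hyperbolic Groups}\label{sec:rh}

\subsection{Preliminaries}

Write $\mathcal H=\{H_1,\dots,H_m\}$, take $X$ symmetric, and let $\Gamma$ be the Cayley graph of $G$ over the alphabet
\[ X\sqcup (H_1\setminus\{1\})\sqcup\dots\sqcup (H_m\setminus\{1\}). \]
There are two left invariant metrics on $G$: the path metric $d$ of $\Gamma$, and $d_X(f,g)=|f^{-1}g|_X$. A path $p$ in $\Gamma$ runs from $p_-$ to $p_+$ and has $l(p)\ge 0$ edges. It is a \emph{$(\lambda,c)$-quasi-geodesic} if $l(u)\le\lambda\, d(u_-,u_+)+c$ for all its subpaths $u$. Paths $p$ and $p'$ are \emph{$k$-similar} if $d_X(p_-,p'_-)\le k$ and $d_X(p_+,p'_+)\le k$.

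A \emph{peripheral coset} is a left coset $A=gH_j$, with the index $j$ regarded as part of the data. An \emph{edge of $A$} is an edge with endpoints in $A$ whose label comes from the part $H_j\setminus\{1\}$ of the alphabet. Thus an edge belongs to at most one peripheral coset, and any two distinct vertices of $A$ are joined by an edge of $A$.

A \emph{component} of a path is a maximal subpath of positive length made of edges of one peripheral coset. Two components are \emph{connected} if they have the same coset. A path is \emph{without backtracking} if no two of its components are connected. Its \emph{phase vertices} are those not interior to a component.

\subsection{Definition of Relative Hyperbolicity}

We use the same definition as \cite{MP09}. It agrees with Osin's by \cite[Theorems 3.23 and 6.10]{Os06}.

\begin{definition}\label{def:rh}
The group $G$ is \emph{hyperbolic relative to $\mathcal H$} if $\Gamma$ is Gromov hyperbolic and has \emph{bounded coset penetration}. This means that for all $\lambda\ge1$ and $c,k\ge0$ there is $\epsilon(\lambda,c,k)>0$ such that any $k$-similar $(\lambda,c)$-quasi-geodesics $p,p'$ without backtracking satisfy the following.
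\begin{enumerate}
\item[(i)] Each phase vertex of $p$ is within $d_X$-distance $\epsilon(\lambda,c,k)$ of a phase vertex of $p'$.
\item[(ii)] Each component $s$ of $p$ with $d_X(s_-,s_+)>\epsilon(\lambda,c,k)$ is connected to a component of $p'$.
\item[(iii)] A component of $p$ and a component of $p'$ that are connected are $\epsilon(\lambda,c,k)$-similar.
\end{enumerate}
\end{definition}

\begin{definition}
A path $p$ is \emph{tight} if $l(p)\le d(p_-,p_+)+2$ and no two of its edges belong to the same peripheral coset. Put $\epsilon=\epsilon(1,2,0)$. An edge $s$ of a peripheral coset is \emph{long} if $d_X(s_-,s_+)>\epsilon$.
\end{definition}

Geodesics are tight, since peripheral cosets have $d$-diameter at most one. The inequality defining tightness passes to subpaths by the triangle inequality. So a tight path is a $(1,2)$-quasi-geodesic without backtracking, its components are single edges, and all its vertices are phase. Conditions (i) and (ii) therefore give the following two statements, which are all that we use of Definition~\ref{def:rh}.

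\begin{enumerate}
\item[(B1)] If $p$ and $p'$ are $k$-similar tight paths, then each vertex of $p$ is within $d_X$-distance $\epsilon(1,2,k)$ of a vertex of $p'$.
\item[(B2)] If a tight path contains a long edge of $A$, then every geodesic with the same endpoints contains an edge of $A$.
\end{enumerate}

\section{Geodesics}\label{sec:geo}

Let each of $A$ and $B$ be a peripheral coset or a single vertex. A \emph{bridge} from $A$ to $B$ is a path in $\Gamma$ from a vertex of $A$ to a vertex of $B$ with the least possible length $d(A,B)$. The goal of this section is the following criterion.

\begin{proposition}\label{prop:geodesic}
Let $n\ge0$, let $A_0$ and $A_{n+1}$ be vertices, and let $A_1,\dots,A_n$ be peripheral cosets with $A_i\ne A_{i+1}$ for $0<i<n$. Suppose that
\[ p=r_0\,s_1\,r_1\cdots s_n\,r_n \]
is a path in which each $r_i$ is a bridge from $A_i$ to $A_{i+1}$ and each $s_i$ is a long edge of $A_i$. Then $p$ is a geodesic.
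\end{proposition}

\subsection{Two Lemmas}

\begin{lemma}\label{lem:extend}
Let $r$ be a bridge from $A$ to $B$, where $A$ and $B$ are not the same peripheral coset, and let $x\in A$ and $y\in B$. Extend $r$ to a path from $x$ to $y$, adding an edge of $A$ if $x\ne r_-$ and an edge of $B$ if $y\ne r_+$. The extended path is tight.
\end{lemma}

\begin{proof}
Its length is at most $d(A,B)+2\le d(x,y)+2$. By minimality, $r$ is a geodesic that contains no edge of $A$ or of $B$. Hence no peripheral coset is used twice.
\end{proof}

\begin{lemma}[Overlapping geodesics]\label{lem:overlap}
Let $p=asb$ be a path in which $s$ is a long edge. If $as$ and $sb$ are geodesics, then so is $p$.
\end{lemma}

\begin{proof}
We use induction on $l(p)$. There is nothing to prove if $a$ or $b$ has length zero. Otherwise $l(p)\ge3$, and by induction, deleting either the first or the last edge of $p$ leaves a geodesic.

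This makes $p$ tight. Indeed, let $p'$ be the geodesic left by deleting the last edge. Then $l(p)-1=l(p')\le d(p_-,p_+)+1$. If two edges of $p$ belonged to one peripheral coset, they would have to be the first and the last. Both endpoints of $p'$ would then lie in that coset, which is impossible as $l(p')\ge 2$.

Let $A$ be the coset of $s$, and let $\gamma$ be a geodesic from $p_-$ to $p_+$. By (B2), $\gamma=a'tb'$ for some edge $t$ of $A$. Since $as$ is a geodesic and both $a'_+$ and $s_+$ lie in $A$,
\[ l(a)+1=d(p_-,s_+)\le l(a')+1. \]
In the same way $l(b)+1=d(s_-,p_+)\le l(b')+1$. Hence $l(p)\le l(\gamma)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:geodesic}}

We may assume $n\ge1$. Let $s_0$ and $s_{n+1}$ be the paths of length zero at $p_-$ and $p_+$. We first show that $p_i=s_ir_is_{i+1}$ is a geodesic for $0\le i\le n$. It is tight by Lemma~\ref{lem:extend}. Let $\gamma$ be a geodesic with the same endpoints.

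If $0<i<n$, then by (B2) the path $\gamma$ contains an edge of $A_i$ and an edge of $A_{i+1}$. These edges are distinct, and the subpath between them joins the two cosets. So $l(\gamma)\ge d(A_i,A_{i+1})+2=l(p_i)$. If $i=0$, then $\gamma$ starts at $A_0$ and contains an edge of $A_1$, so $l(\gamma)\ge d(A_0,A_1)+1=l(p_0)$. The case $i=n$ is symmetric.

Now suppose that $r_0s_1\cdots r_{i-1}s_i$ is a geodesic, as it is for $i=1$. It overlaps the geodesic $p_i$ in the long edge $s_i$, so $r_0s_1\cdots r_is_{i+1}$ is a geodesic by Lemma~\ref{lem:overlap}. Applying this for $i=1,\dots,n$ shows that $p$ is a geodesic. \qed

\section{Quasiconvex Subgroups}\label{sec:qc}

\subsection{Definition of Relative Quasiconvexity}

\begin{definition}[Osin \cite{Os06}]
A subgroup $Q\le G$ is \emph{relatively quasiconvex}, with constant $\sigma\ge0$, if every vertex of every geodesic of $\Gamma$ with endpoints in $Q$ is within $d_X$-distance $\sigma$ of $Q$.
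\end{definition}

\subsection{Bridges near a Quasiconvex Subgroup}

For the rest of the paper fix a maximal parabolic subgroup $P$. Write $P=zHz^{-1}$ with $H\in\mathcal H$, and let $A$ be the peripheral coset $zH$. Then $AA^{-1}=P$, and $gA=A$ exactly when $g\in P$.

\begin{lemma}\label{lem:bridge}
For each relatively quasiconvex subgroup $Q$ there are constants $\kappa,M\ge0$ with the following property. Let each of $U$ and $V$ be either the vertex $1$ or the coset $A$. Let $q\in Q$, with $q\notin P$ if $U=V=A$. If $r$ is a bridge from $U$ to $qV$, then
\begin{enumerate}
\item every vertex of $r$ is within $d_X$-distance $\kappa$ of $Q$;
\item $d_X(r_-,Q\cap P)\le M$ if $U=A$, and $d_X(r_+,q(Q\cap P))\le M$ if $V=A$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:extend}, $r$ extends to a tight path that starts at $1$ or $z$ and ends at $q$ or $qz$. This path is $|z|_X$-similar to a geodesic from $1$ to $q$. So (B1) gives the first assertion with $\kappa=\sigma+\epsilon(1,2,|z|_X)$, where $\sigma$ is a quasiconvexity constant for $Q$.

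Let $S$ be the set of points of $A$ within $d_X$-distance $\kappa$ of $Q$. We have $r_-\in S$ if $U=A$, and $q^{-1}r_+\in S$ if $V=A$. It therefore suffices to bound $d_X(x,Q\cap P)$ for $x\in S$. The set $S$ is the union of the finitely many sets $A\cap Qw$ with $|w|_X\le\kappa$. Choose a point $x_w$ in each nonempty one, and let $M$ be an upper bound for the numbers $|x_w|_X$. If $x\in A\cap Qw$, then $xx_w^{-1}$ lies in $Q\cap AA^{-1}=Q\cap P$, and $d_X(x,xx_w^{-1})=|x_w|_X\le M$.
\end{proof}

\section{Proofs of the Combination Theorems}\label{sec:proofs}

Both theorems follow from one statement about products in $G$.

\begin{proposition}\label{prop:product}
Let $Q_1$ and $Q_2$ be relatively quasiconvex subgroups, possibly equal, with $Q_1\cap P=Q_2\cap P=D$. There are constants $C,\tau\ge0$ with the following property. Let $n\ge0$, let $K_0,\dots,K_n\in\{Q_1,Q_2\}$, and let
\begin{equation}\label{eq:product}
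f=q_0h_1q_1\cdots h_nq_n,
\end{equation}
where
\begin{enumerate}
\item[(a)] $q_i\in K_i$ for all $i$, and $q_i\notin D$ for $0<i<n$;
\item[(b)] $h_i\in P$, and $|g|_X\ge C$ for all $g\in Dh_iD$.
\end{enumerate}
Put $f_0=1$ and $f_i=q_0h_1\cdots q_{i-1}h_i$. Then $d(1,f)\ge n$, and every vertex of every geodesic from $1$ to $f$ is within $d_X$-distance $\tau$ of $\bigcup_{i=0}^n f_iK_i$.
\end{proposition}

\begin{proof}
Take $\kappa$ and $M$ that satisfy Lemma~\ref{lem:bridge} for both $Q_1$ and $Q_2$, and set
\[ C=2M+\epsilon+1,\qquad \tau=\kappa+\epsilon. \]
Let $A_0$ be the vertex $1$, let $A_{n+1}$ be the vertex $f=f_nq_n$, and for $1\le i\le n$ let
\[ A_i=f_iA=f_{i-1}q_{i-1}A. \]
The last equality holds because $h_i\in P$. For $0<i<n$ we have $q_i\notin P$ by (a), so $A_i\ne A_{i+1}$.

For $0\le i\le n$ choose a bridge $r_i$ from $A_i$ to $A_{i+1}$. Lemma~\ref{lem:bridge} applies to $f_i^{-1}r_i$, with $Q=K_i$ and $q=q_i$. It shows that the vertices of $r_i$ are within $d_X$-distance $\kappa$ of $f_iK_i$. It also shows that, for $1\le i\le n$, the vertices $(r_{i-1})_+$ and $(r_i)_-$ of $A_i$ are within $d_X$-distance $M$ of
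\[ f_{i-1}q_{i-1}D\qquad\text{and}\qquad f_iD=f_{i-1}q_{i-1}h_iD \]
respectively. By (b), these two sets are at $d_X$-distance at least $C$ from each other. Hence
\[ d_X\big((r_{i-1})_+,(r_i)_-\big)\ge C-2M>\epsilon, \]
and $(r_{i-1})_+$ is joined to $(r_i)_-$ by a long edge $s_i$ of $A_i$.

By Proposition~\ref{prop:geodesic}, $p=r_0s_1r_1\cdots s_nr_n$ is a geodesic from $1$ to $f$. Thus $d(1,f)\ge n$. By (B1), each vertex of any geodesic from $1$ to $f$ is within $d_X$-distance $\epsilon$ of a vertex of $p$, and each vertex of $p$ lies on some $r_i$. This gives the second assertion.
\end{proof}

For the statements about parabolic subgroups we use a standard fact \cite[Chapter I, \S4.3]{Se80}.

\begin{enumerate}
\item[(T)] Let $L$ be a subgroup of an amalgamated product $W_1\ast_DW_2$. If, for some $N$, every element of $L$ is a product of at most $N$ elements of $W_1\cup W_2$, then $L$ is conjugate into $W_1$ or $W_2$.
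\end{enumerate}

Indeed, $L$ has a bounded orbit in the Bass--Serre tree. It fixes the center of this orbit, and hence a vertex, since it acts without inversions. Finite generation of $L$ is not required.

\subsection{Proof of Theorem~\ref{thm:one}}

Let $C$ and $\tau$ be given by Proposition~\ref{prop:product} for $Q_1=Q_2=Q$; they do not depend on $R$. The hypothesis on $R$ gives $Q\cap R=Q\cap P=D$.

Write an element of $Q\ast_DR$ as $q_0h_1q_1\cdots h_nq_n$, with $q_i\in Q$, $h_i\in R$ and $n\ge0$ minimal. By minimality, $h_i\notin D$ for all $i$ and $q_i\notin D$ for $0<i<n$. Moreover $Dh_iD\subset R\setminus D=R\setminus Q$. So Proposition~\ref{prop:product} applies to the image $f\in J$ of this element.

\emph{Injectivity.} If $f=1$, then $n\le d(1,f)=0$. The element thus lies in the factor $Q$, which embeds in $G$, so it is trivial.

\emph{Quasiconvexity.} Each $f_iQ$ is contained in $J$. So the vertices of every geodesic from $1$ to an element of $J$ are within $d_X$-distance $\tau$ of $J$. After translating by elements of $J$, the same holds for all geodesics with endpoints in $J$.

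\emph{Parabolic subgroups.} Let $L\le J\cap yH_jy^{-1}$ for some $y\in G$ and some $j$. Every $f\in L$ satisfies $n\le d(1,f)\le2|y|_X+1$, and is a product of $2n+1$ elements of the factors. By (T), applied to $J\cong Q\ast_DR$, the subgroup $L$ is conjugate in $J$ into $Q$ or $R$. \qed

\subsection{Proof of Theorem~\ref{thm:two}}

Let $C$ and $\tau$ be given by Proposition~\ref{prop:product} for $Q_1$ and $Q_2$, so that $D=R$. Write an element of $Q_1\ast_RhQ_2h^{-1}$ as
\[ q_0\,(hq_1h^{-1})\,q_2\cdots(hq_{n-1}h^{-1})\,q_n, \]
where $n\ge0$ is even and minimal, $q_i\in K_i=Q_1$ for even $i$, and $q_i\in K_i=Q_2$ for odd $i$. Since $hRh^{-1}=R$, minimality gives $q_i\notin R$ for $0<i<n$. The image $f\in J$ has the form \eqref{eq:product}, with $h_i=h$ for odd $i$ and $h_i=h^{-1}$ for even $i$. Condition (b) holds because $Rh^{-1}R=(RhR)^{-1}$. So Proposition~\ref{prop:product} applies.

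The inequality $n\le d(1,f)$ gives the first and third assertions as before. If $f=1$, the element lies in $Q_1$ and is trivial. On a parabolic subgroup $n$ is bounded, so (T) applies.

For even $i$ we have $f_i\in J$, so $f_iK_i\subset J$. For odd $i$ we have $f_i\in Jh$, so $f_iK_i\subset JhQ_2=Jh$. Every point of $Jh$ is within $d_X$-distance $|h|_X$ of $J$. Hence $J$ is relatively quasiconvex with constant $\tau+|h|_X$. \qed

\begin{thebibliography}{99}

\bibitem{BD20} M.~Bestvina, R.~Dickmann, G.~Domat, S.~Kwak, P.~Patel and E.~Stark, \emph{Free products from spinning and rotating families}, arXiv:2010.10735.

\bibitem{CD20} I.~Chatterji and F.~Dahmani, \emph{Proper actions on $\ell^p$ spaces for relatively hyperbolic groups}, Ann. H. Lebesgue \textbf{3} (2020); arXiv:1801.08047.

\bibitem{DGO17} F.~Dahmani, V.~Guirardel and D.~Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. \textbf{245} (2017); arXiv:1111.7048.

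\bibitem{Gi99} R.~Gitik, \emph{Ping-pong on negatively curved groups}, J. Algebra \textbf{217} (1999), 65--72.

\bibitem{Gr87} M.~Gromov, \emph{Hyperbolic groups}, Essays in Group Theory, MSRI Publ. \textbf{8}, Springer, 1987, 75--263.

\bibitem{MMP10} J.~F.~Manning and E.~Mart\'inez-Pedroza, \emph{Separation of relatively quasiconvex subgroups}, Pacific J. Math. \textbf{244} (2010); arXiv:0811.4001.

\bibitem{MP09} E.~Mart\'inez-Pedroza, \emph{Combination of quasiconvex subgroups of relatively hyperbolic groups}, Groups Geom. Dyn. \textbf{3} (2009), 317--342; arXiv:0709.2113.

\bibitem{MPS12} E.~Mart\'inez-Pedroza and A.~Sisto, \emph{Virtual amalgamation of relatively quasiconvex subgroups}, Algebr. Geom. Topol. \textbf{12} (2012), 1993--2002; arXiv:1203.5839.

\bibitem{MM22} A.~Minasyan and L.~Mineh, \emph{Quasiconvexity of virtual joins and separability of products in relatively hyperbolic groups}, arXiv:2207.03362.

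\bibitem{Os06} D.~Osin, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. \textbf{179} (2006), no.~843.

\bibitem{Os07} D.~Osin, \emph{Peripheral fillings of relatively hyperbolic groups}, Invent. Math. \textbf{167} (2007), 295--326.

\bibitem{Se80} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem{TW} A.~Traaseth and T.~Weisman, \emph{Combination theorems for geometrically finite convergence groups}, preprint.

\bibitem{WW24} R.~Weidmann and T.~Weller, \emph{Foldings in relatively hyperbolic groups}, arXiv:2403.17686.

\bibitem{Ya12} W.~Yang, \emph{Combination of fully quasiconvex subgroups and its applications}, arXiv:1205.2994.

\end{thebibliography}

\end{document}
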